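\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\ii}{\sqrt{-1}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title{Uniformizations of compact strongly pseudo-convex CR manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We remove the Sasakian assumption and the Chern class assumption from the uniformization theorem of Kasuya and Miyatake. A compact strongly pseudo-convex CR manifold of dimension at least five with a uniformizing variation of Hodge structure either deforms to a Sasakian circle bundle over a locally Hermitian symmetric orbifold, or is diffeomorphic to a section of a Hilbert modular cusp. We also determine the domains for which the Sasakian structure can always be deformed to a locally homogeneous one.
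\end{abstract}
\maketitle

\section{Introduction}
CR structures have infinite-dimensional moduli, so one tries to uniformize them up to deformation. Belgun \cite{Be} did this for compact Sasakian $3$-manifolds. In higher dimensions, Kasuya and Miyatake \cite{KM} obtained the following analogue of Simpson's criterion \cite{Si}. Suppose that a compact Sasakian manifold $M$ of dimension $2n+1$ has a uniformizing variation of Hodge structure with period domain $D$, and that
\begin{equation}\label{chern}
c_{1,B}(T^{1,0}_M)=-C[d\eta]\quad\text{for some } C>0 .
\end{equation}
Then, after an $A^1_B$-deformation, $\widetilde M$ is almost isomorphic to $\widetilde{S^1}(\bigwedge^nT^{1,0}_D)$, the universal covering of the anti-canonical circle bundle of $D$. The three-dimensional case has since been refined in \cite{Ka2}.

This paper determines what happens without the Sasakian condition and without \eqref{chern}. A uniformizing variation of Hodge structure $(G,\rho,h)$ makes sense on any strongly pseudo-convex CR manifold. An \emph{$h$-deformation} is a smooth path of strongly pseudo-convex CR structures for all of which $(G,\rho,h)$ is uniformizing. A Sasakian structure is \emph{compatible} with $h$ if in addition $dh$ kills the Reeb field, as is required in \cite{KM}.

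\begin{thm}\label{main}
Let $M$ be a compact strongly pseudo-convex CR manifold of dimension $2n+1\ge5$ with a uniformizing variation of Hodge structure $(G,\rho,h)$ and period domain $D$. Then exactly one of the following holds.
\begin{enumerate}
\item The image of $\rho$ is a cocompact lattice $\Delta$, and some $h$-deformation of $M$ is a compatible Sasakian structure whose Reeb flow is a Seifert fibration over $\Delta\backslash D$.
\item $D$ is the polydisc $\HH^n$, and $M$ is diffeomorphic to a section of a Hilbert modular cusp of complex dimension $n+1$, by a diffeomorphism which identifies the variations of Hodge structure.
\end{enumerate}
\end{thm}

Both cases occur for every $n$, and in case (2) the manifold carries no Sasakian structure. The theorem is false in dimension three (Remark \ref{three}). In case (2) we determine the manifold, $\rho$ and $h$. We do not prove that the CR structure is an $h$-deformation of the standard one on the cusp section.

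We turn to \eqref{chern}. If $D$ has $k$ irreducible factors, there is a homogeneous Sasakian manifold $S_a(D)\to D$ for each weight $a\in\R_{>0}^k$. Equal weights give $\widetilde{S^1}(\bigwedge^nT^{1,0}_D)$ up to rescaling. Denote by $\mathbb B^m$ the unit ball and by $\mathbb L^m=SO_0(m,2)/(SO(m)\times SO(2))$ the Lie ball. Note that $\mathbb L^2=\HH\times\HH$.

\begin{thm}\label{sharp}
For a Hermitian symmetric space $D$ of non-compact type, the following are equivalent.
\begin{enumerate}
\item[(a)] Every compact Sasakian manifold with a compatible uniformizing variation of Hodge structure with period domain $D$ has an $A^1_B$-deformation whose universal covering is isomorphic to some $S_a(D)$.
\item[(b)] $D$ has no direct factor isomorphic to $\mathbb B^m$ or $\mathbb L^m$ with $m\ge2$.
\end{enumerate}
\end{thm}

Thus \eqref{chern} can be deleted from the theorem of \cite{KM} when $D$ is the disc, $\mathrm I_{p,q}$ with $p\ge q\ge2$ and $p\ge3$, $\mathrm{II}_g$ with $g\ge5$, $\mathrm{III}_g$ with $g\ge3$, or an exceptional domain. It cannot be deleted for any other $D$ (see also Remark \ref{weights}). Combining the two theorems, we obtain:

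\begin{cor}\label{cor}
Let $M$ be as in Theorem \ref{main}.
\begin{enumerate}
\item If $D$ satisfies {\rm(b)}, then some $h$-deformation of $M$ is a compatible Sasakian structure with universal covering isomorphic to some $S_a(D)$.
\item Let $D$ be arbitrary, and suppose that $M$ is not a cusp section. Then $M$ has an $h$-deformation to a compatible Sasakian structure with universal covering almost isomorphic to $\widetilde{S^1}(\bigwedge^nT^{1,0}_D)$ if and only if $c_1(T^{1,0}_M)=0$ in $H^2(M,\R)$.
\end{enumerate}
\end{cor}

The main step is to create a circle action where none is given. We show that the fibres of a CR circle bundle over a projective manifold bound a family of holomorphic discs with a holomorphic section, and we shrink the discs to this section. Pseudo-convexity is preserved because of Lemma \ref{poisson}. That lemma is a quantitative relative of the subharmonicity of $\log\cosh$ of the Poincar\'e distance in pseudo-convex families of discs, due to Hamano, Maitani and Yamaguchi \cite{HMY} and to Brunella.

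Our treatment of non-discrete monodromy starts from Carri\`ere's theorem \cite{Ca}. It is a Hermitian counterpart of Epstein's work on transversely hyperbolic flows \cite{Ep}; see \cite{CT} for transversely K\"ahler foliations of negative Ricci curvature. Theorem \ref{sharp} rests on the classification of Vogan and Zuckerman \cite{VZ} and on geodesic cycles in the style of Millson and Raghunathan \cite{MR}. Locally homogeneous aspherical Sasakian manifolds are studied in \cite{BK}.

\section{CR geometry and variations of Hodge structure}
\subsection{Uniformizing variations of Hodge structure}
All manifolds are connected. A strongly pseudo-convex CR structure on a manifold $M$ of dimension $2n+1$ is written $(T^{1,0}_M,\eta)$, where $\eta$ is a contact form with positive Levi form. It is \emph{Sasakian} if the flow of the Reeb field $\xi$ preserves $T^{1,0}_M$. In that case a form $\tau$ is \emph{basic} if $i_\xi\tau=i_\xi d\tau=0$. If $\tau$ is a basic $1$-form and $d\eta+d\tau$ is a positive basic $(1,1)$-form, then $\eta+\tau$ and $\{X-\tau(X)\xi: X\in T^{1,0}_M\}$ form a Sasakian structure, called an \emph{$A^1_B$-deformation}. An \emph{almost isomorphism} is an isomorphism up to a constant rescaling of $\eta$.

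Let $D$ be a Hermitian symmetric space of non-compact type and $G=\operatorname{Aut}(D)^0$. The groups in \cite{KM} may have a finite centre, which acts trivially on $D$; we divide it out. A \emph{uniformizing variation of Hodge structure} $(G,\rho,h)$ on $M$ consists of a homomorphism $\rho:\Gamma=\pi_1(M)\to G$ and a $\rho$-equivariant smooth map $h:\widetilde M\to D$ such that $dh$ maps $T^{1,0}_{\widetilde M}$ isomorphically onto $T^{1,0}_D$ at every point. An $A^1_B$-deformation of a compatible Sasakian structure is an $h$-deformation, through the forms $\eta+r\tau$.

We regard $\Gamma$-invariant forms and vector fields on $\widetilde M$ as living on $M$. The line field $\ker dh$ is transverse to $\ker\eta$, so it is spanned by a vector field $v$ on $M$ with $\eta(v)=1$.

\begin{lemma}\label{bundle}
If $M$ is compact, the flow of $v$ makes $h:\widetilde M\to D$ a principal $\R$-bundle. In particular $M$ is aspherical.
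\end{lemma}
\begin{proof}
Let $g_D$ be the Bergman metric. The metric $h^*g_D+\eta^2$ descends to $M$, so it is complete. It makes $h$ a Riemannian submersion, hence a fibre bundle. Since $D$ is contractible and $\widetilde M$ is simply connected, the fibres are lines.
\end{proof}

\subsection{Homogeneous Sasakian structures}
Write $D=D_1\times\dots\times D_k$ with $D_i$ irreducible of dimension $n_i$. Let $\omega_i$ be the invariant first Chern form of the canonical bundle of $D_i$, which is a K\"ahler form on $D_i$. Put $\omega=\sum\omega_i$, and $\omega_a=\sum a_i\omega_i$ for $a\in\R_{>0}^k$. Choose $\alpha_a$ with $d\alpha_a=\omega_a$. We define $S_a(D)$ as $D\times\R$ with the contact form $dt+\alpha_a$ and the CR structure lifted from $D$.

\begin{lemma}\label{model}
Let $N$ be a Sasakian manifold and $h:N\to D$ a principal $\R$-bundle for the Reeb flow. If $dh(T^{1,0}_N)=T^{1,0}_D$ and $d\eta=h^*\omega_a$, then $N$ is isomorphic to $S_a(D)$ over $D$.
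\end{lemma}
\begin{proof}
The closed form $\eta-h^*\alpha_a$ equals $dt$ for a function $t$ with $\xi(t)=1$. The map $(h,t)$ is the required isomorphism.
\end{proof}

The lemma shows that every element of $G$ lifts to $S_a(D)$, so $S_a(D)$ is homogeneous. It also shows that $\widetilde{S^1}(\bigwedge^nT^{1,0}_D)$ is almost isomorphic to $S_{(1,\dots,1)}(D)$.

\subsection{Sections of Hilbert modular cusps}\label{cusp}
Let $\K$ be a totally real field of degree $n+1$ with embeddings $\sigma_0,\dots,\sigma_n$. Let $\Gamma$ be a group of affine maps $z\mapsto uz+t$ with $t\in\K$ and $u$ a totally positive unit. Assume that its translations form a lattice of rank $n+1$, and that its linear parts have finite index in the unit group. Through the $\sigma_i$, the group $\Gamma$ acts on $\HH^{n+1}$, with coordinates $z_i=x_i+\ii y_i$. It acts freely, properly and cocompactly on
\[
N=\{y_0y_1\cdots y_n=1\}.
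\]
We call $\Gamma\backslash N$ a \emph{cusp section}. It is strongly pseudo-convex because $-\sum\log y_i$ is strictly plurisubharmonic. Since $\partial/\partial z_0$ is nowhere tangent to $N$, the map $h=(z_1,\dots,z_n)$ is a uniformizing variation of Hodge structure with period domain $\HH^n$. Note that $(x_0,h)$ identifies $N$ with $\R\times\HH^n$.

The translations project densely to $\R^n$, so the monodromy is not discrete. The group $\Gamma$ is polycyclic and not virtually nilpotent, so by \cite{Ka1} it is not the fundamental group of a compact Sasakian manifold.

\section{CR circle bundles over projective manifolds}
In this section $M$ is a compact strongly pseudo-convex CR manifold of dimension $2n+1\ge5$.

\subsection{Stein fillings}
By \cite{Bo,HL,Oh}, $M$ is the smooth boundary of a compact normal complex space $\overline V=V\cup M$ whose interior $V$ is Stein with finitely many singular points. This filling is unique, so CR automorphisms of $M$ extend to it. By Lewy's theorem, smooth CR functions extend holomorphically to the inner side of $M$. By \cite[Theorem 2.2]{MP}, meromorphic functions on a collar of $M$ extend to $V$.

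\begin{lemma}\label{lef}
Let $\Sigma\subset V$ be a finite set containing the singular points, and put $V^*=\overline V\setminus\Sigma$. Up to homotopy, $V^*$ is obtained from $M$ by attaching cells of dimension at least $n+1$. In particular $\pi_1(M)\cong\pi_1(V^*)$ and $H^2(V^*,M;\Z)=0$.
\end{lemma}
\begin{proof}
Take a strictly plurisubharmonic defining function of $\overline V$. Near each point of $\Sigma$, add a small multiple of a cut-off of $\log|z|^2$, where $z$ is a local embedding centred at that point. After a perturbation we get a proper strictly plurisubharmonic Morse function $\varphi:V^*\to(-\infty,0]$ with regular level $\varphi^{-1}(0)=M$. Its indices are at most $n+1$, so those of $-\varphi$ are at least $n+1$.
\end{proof}

\begin{lemma}\label{cup}
If $M$ is aspherical, the cup product $H^i(M,\R)\otimes H^j(M,\R)\to H^{i+j}(M,\R)$ vanishes whenever $i,j\le n<i+j$.
\end{lemma}
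\begin{proof}
By Lemma \ref{lef} and asphericity, there is a retraction $V^*\to M$. In $V^*$, the class $[M]$ is the sum of the classes of the links $L_p$ of the points $p\in\Sigma$. Hence some $L_p\to M$ has non-zero degree, and it is injective on real cohomology. For the link of an isolated singularity of dimension $n+1$, the stated vanishing is a theorem of Durfee and Hain \cite{DH}; see also \cite{PP}.
\end{proof}

\subsection{Families of discs}
For the rest of this section, $X$ is a projective manifold of dimension $n$, and $\pi:M\to X$ is a smooth fibre bundle with circle fibres such that $d\pi:T^{1,0}_M\to T^{1,0}_X$ is an isomorphism at every point. No circle action is assumed.

The map $\pi$ extends to a holomorphic submersion on a collar of $M$, which we take to be a bundle of annuli over $X$. It then extends to a meromorphic map $V\dashrightarrow X$. The indeterminacy locus is a compact analytic subset of a Stein space, so it is finite. Let $\Sigma$ be its union with the singular set. Let $W$ be the normalization of the graph, a compact space with boundary $M$, and let $f:W\to X$ be the projection.

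\begin{prop}\label{discs}
$W$ is smooth, and $f$ is a holomorphic submersion whose fibres are closed discs. The interior of $W$ contains a unique compact hypersurface $E_0$, and $E_0$ is a section of $f$.
\end{prop}
\begin{proof}
\emph{Step 1: the general fibre.}
Let $Y\to W$ be a resolution which is an isomorphism over the smooth locus. Denote by $f_Y:Y\to X$ the induced map and by $E\subset Y$ the preimage of $\Sigma$. Thus $Y\setminus E=V^*$. Since $V$ is Stein, every compact irreducible analytic subset of positive dimension in the interior of $Y$ lies in $E$.

Choose a proper analytic subset $B\subset X$ such that, over $X\setminus B$, the map $Y\to W$ is an isomorphism, $f_Y$ is a submersion, and $E$ is an unramified covering of degree $d\ge0$. A fibre $F$ over $X\setminus B$ has no closed component, because $F\cap E$ is finite. So $F$ is a connected surface of some genus $g$ with one boundary circle.

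Along $M$, the bundle $K_{Y/X}$ is dual to $\ker df_Y$, which is trivialized by a vector field tangent to the circles. This gives a relative Chern class $\kappa\in H^2(Y,M;\Z)$ with
\[
\langle\kappa,[F]\rangle=-\chi(F)=2g-1 .
\]
Consider the exact sequence
\[
H^2(Y,Y\setminus E)\longrightarrow H^2(Y,M)\longrightarrow H^2(V^*,M)=0 ,
\]
where the vanishing is Lemma \ref{lef}. The first group is generated by the divisorial components of $E$. Hence $\kappa$ is an integral combination of these divisors.

Let $C\not\subset B$ be a general complete intersection curve in $X$. Then $S=f_Y^{-1}(C)$ is a smooth surface with boundary, and $\dim(S\cap E)\le1$. The relative class of $K_{S/C}=K_{Y/X}|_S$ is represented by a divisor $Z=\sum b_AA$, where $A$ runs over the compact irreducible curves in the interior of $S$. These curves are contracted in $V$, so their intersection form is negative definite \cite{Gr}. Contract $(-1)$-curves in the fibres of $S\to C$ until none is left, and replace $Z$ by its direct image. This changes neither the general fibre nor the properties of $Z$ just stated.

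If $A$ lies in a fibre, then $Z\cdot A=2p_a(A)-2-A^2\ge0$, because $A^2<0$ and $A$ is not a $(-1)$-curve. If $A$ has degree $d_A>0$ over $C$, the adjunction and Riemann--Hurwitz formulas give
\[
Z\cdot A=2p_a(A)-2-d_A(2g(C)-2)-A^2\ge-A^2>0 .
\]
Write $Z=Z_+-Z_-$ with $Z_\pm$ effective and without common components. Then $0\le Z\cdot Z_+\le Z_+^2$, so $Z_+=0$. If $d_A>0$, then $Z\cdot A>0$ forces $b_A\le-1$. Therefore
\[
2g-1=Z\cdot F=\sum_{d_A>0}b_Ad_A\le-\sum d_A=-d .
\]
It follows that $g=0$. The first sum is then non-empty, so $d=1$.

\emph{Step 2: all fibres.}
Every irreducible component of a fibre of $f$ in the interior of $W$ has positive dimension and is finite over $V$. So it is non-compact and meets the collar, where the fibre is a connected annulus. Hence every fibre of $f$ is an irreducible curve.

Fix $x_0\in X$. The open collar annulus over $x_0$ has a Stein neighbourhood \cite{Siu}, to which a conformal coordinate $u$ of the annulus extends. After rescaling $u$ and choosing a small ball $U\ni x_0$, the map $(u,f)$ identifies an open subset of the collar with $\{1-\epsilon<|u|<1+\epsilon\}\times U$. We may assume that $|u|$ increases towards $M$. In $f^{-1}(U)$, replace the part between $\{|u|=1\}$ and $M$ by $\{1\le|u|\le\infty\}\times U$. The result is a normal space $P$, proper over $U$, with irreducible fibres.

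By Step 1, $P$ is a holomorphic $\mathbb P^1$-bundle over $U\setminus B$. On each fibre over $U\setminus B$ there is a unique isomorphism $w$ onto $\mathbb P^1$ of the form
\[
w=u+\sum_{j\ge1}c_ju^{-j}\qquad(|u|>1),
\]
and it depends holomorphically on the base point. The area theorem for univalent functions gives $|c_j|\le1$. So $|w-u|\le1$ where $|u|\ge2$, and $|w|\le3$ on the rest of the fibre by the maximum principle. Since $P$ is normal, $w$ extends to a holomorphic map $P\to\mathbb P^1$, and it is non-constant on every fibre. The induced map $P\to\mathbb P^1\times U$ is finite and bimeromorphic, hence an isomorphism. Thus $W$ is smooth and $f$ is a submersion. By Ehresmann's theorem all fibres are discs.

\emph{Step 3: the section.}
A compact hypersurface in the interior of $W$ meets each disc in a finite set, so it is finite and surjective over $X$. It also lies in the image of $E$. Since $d=1$, there is exactly one such hypersurface, and it has degree one over $X$. So it is a section.
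\end{proof}

\subsection{Deformations to Sasakian structures}
For a function $q$ on the closed unit disc, let $P[q]$ denote the harmonic extension of its boundary values.

\begin{lemma}\label{poisson}
Let $b(\zeta)$ be holomorphic on the unit disc and smooth on its closure. Then $q=2\operatorname{Re}(\overline b\,\zeta b')$ satisfies $q\le P[q]$.
\end{lemma}
\begin{proof}
The Taylor series of $b$ converges in $C^1$ on the closed disc, so we may assume that $b=\sum\beta_j\zeta^j$ is a polynomial. By continuity we may assume $0<r=|\zeta|<1$. Put $c_j=\beta_j\zeta^j$ and $m=\min(j,l)$. Then
\[
q=\sum_{j,l\ge0}(j+l)c_j\overline{c_l},\qquad
P[q]=\sum_{j,l\ge0}(j+l)r^{-2m}c_j\overline{c_l}.
\]
Set $e(m)=r^{-2m}-1$. Since $j+l=m+jl/m$ for $m\ge1$, we get
\[
P[q]-q=\sum_{j,l\ge1}m\,e(m)\,c_j\overline{c_l}+\sum_{j,l\ge1}\frac{e(m)}{m}\,(jc_j)\overline{(lc_l)} .
\]
The function $e$ is convex and increasing with $e(0)=0$. Hence $m\,e(m)$ and $e(m)/m$ are positive and non-decreasing for $m\ge1$. For any such sequence $\phi$, with the convention $\phi(0)=0$,
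\[
\sum_{j,l\ge1}\phi(\min(j,l))x_j\overline{x_l}=\sum_{m\ge1}\bigl(\phi(m)-\phi(m-1)\bigr)\Bigl|\sum_{j\ge m}x_j\Bigr|^2\ge0 .
\]
So both sums are non-negative.
\end{proof}

\begin{thm}\label{circle}
There is a smooth family $(T^{1,0}_r,\eta_r)$, $0\le r\le1$, of strongly pseudo-convex CR structures on $M$ with the following properties.
\begin{enumerate}
\item $T^{1,0}_1=T^{1,0}_M$, and $d\pi:T^{1,0}_r\to T^{1,0}_X$ is an isomorphism for all $r$.
\item $(T^{1,0}_0,\eta_0)$ is Sasakian, and its Reeb orbits are the fibres of $\pi$.
\item The family is invariant under every CR automorphism of $M$ which covers an automorphism of $X$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $t=(t_1,\dots,t_n)$ be holomorphic coordinates on a small ball $U\subset X$. On each disc of $W|_U$ choose a Riemann map $\zeta$ onto the closed unit disc which vanishes on $E_0$. The function $-\log|\zeta|$ is the fibrewise Green function. By the regularity of the Dirichlet problem with parameters, we can take $\zeta$ smooth on $W|_U$ up to the boundary. It is unique up to a smooth factor $U\to S^1$. Write $\zeta=re^{\ii\theta}$. The function $|\zeta|$, the vector field $\partial_\theta$ and the radial contractions are defined globally on $W$.

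In the smooth coordinates $(t,\zeta)$, the bundle $T^{0,1}_W$ is spanned by $\partial_{\bar\zeta}$ and vector fields $\partial_{\bar t_j}+a_j\partial_\zeta$. Integrability implies that $a_j$ is holomorphic in $\zeta$. Since $E_0=\{\zeta=0\}$ is a complex submanifold, $a_j=\zeta b_j$ with $b_j$ smooth and holomorphic in $\zeta$.

For $r>0$, identify the hypersurface $\{|\zeta|=r\}$ radially with $M$. Its CR structure and the form $\operatorname{Im}\partial\log|\zeta|^2$ become
\[
T^{0,1}_r=\bigl\langle\partial_{\bar t_j}-\ii\,b_j\,\partial_\theta\bigr\rangle_{j},\qquad
\eta_r=d\theta+\ii\sum_j\bigl(b_j\,d\bar t_j-\overline{b_j}\,dt_j\bigr),
\]
where $b_j=b_j(t,re^{\ii\theta})$. These formulas extend smoothly to $r=0$. By continuity they define a global integrable CR structure there as well. Property (1) is clear.

To compute the Levi form, fix $c\in\C^n\setminus\{0\}$. Put $\partial_c=\sum c_j\partial_{t_j}$, $b=\sum\overline{c_j}b_j$ and $Z=\partial_c+\ii\,\overline b\,\partial_\theta\in T^{1,0}_r$. Using $\partial_\theta b=\ii\,\zeta\partial_\zeta b$, we find $[Z,\overline Z]=-\ii\,k\,\partial_\theta$ with
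\[
k=2\operatorname{Re}(\partial_cb)-2\operatorname{Re}(\overline b\,\zeta\partial_\zeta b).
\]
Thus $k(t,re^{\ii\theta})=-\ii\,d\eta_r(Z,\overline Z)$ is the Levi form of $T^{1,0}_r$. It is positive for $r=1$, since $M=\partial W$ is strongly pseudo-convex. The first term of $k$ is harmonic in $\zeta$. So Lemma \ref{poisson} gives $k\ge P[k]>0$ on the whole disc, and every $T^{1,0}_r$ is strongly pseudo-convex.

For $r=0$ the coefficients do not depend on $\theta$. Hence $\partial_\theta$ preserves $T^{1,0}_0$ and $\eta_0$, and $\eta_0(\partial_\theta)=1$. This proves (2). An automorphism as in (3) extends to $\overline V$, hence to $W$, and it preserves $E_0$. So it preserves the whole construction.
\end{proof}

\section{Monodromy and uniformizations}
In this section $M$ is compact, $n\ge1$, and $(G,\rho,h)$ is a uniformizing variation of Hodge structure on $M$.

\subsection{Non-discrete monodromy}
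\begin{prop}\label{flow}
Assume that $\rho(\Gamma)$ is not discrete. Then $\rho$ is injective and $D=\HH^s\times D'$ with $s\ge1$, where $D'$ may be a point. Moreover, there are a totally real field $\K$ with embeddings $\sigma_0,\dots,\sigma_s$, a homomorphism $\gamma\mapsto(z\mapsto u_\gamma z+t_\gamma)$ from $\Gamma$ to the affine group of $\K$, and a diffeomorphism $(x_0,h):\widetilde M\to\R\times\HH^s\times D'$ with the following properties.
\begin{enumerate}
\item In suitable coordinates $z_1,\dots,z_s$ on $\HH^s$, the element $\gamma$ acts by
\[
x_0\mapsto\sigma_0(u_\gamma)x_0+\sigma_0(t_\gamma),\qquad z_i\mapsto\sigma_i(u_\gamma)z_i+\sigma_i(t_\gamma).
\]
\item The $u_\gamma$ are totally positive units and form a subgroup of finite index in the unit group.
\item The elements with $u_\gamma=1$ which act trivially on $D'$ form a lattice of rank $s+1$ in $\K$.
\end{enumerate}
\end{prop}
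\begin{proof}
Let $H$ be the closure of $\rho(\Gamma)$, let $\h$ be its Lie algebra, and put $s=\dim\h\ge1$ and $\Lambda=\rho^{-1}(H^0)$. Since $M$ is compact, so is $G/H$.

\emph{Step 1: a number field.}
Fix $o\in D$ and let $\mathcal P=\{(p,g)\in\widetilde M\times G:h(p)=g\cdot o\}$. By Lemma \ref{bundle}, $\mathcal P\to G$ is a trivial $\R$-bundle. Its fibres define an oriented one-dimensional Riemannian foliation on the compact manifold $\Gamma\backslash\mathcal P$. The closure of the leaf over $1\in G$ is $\Lambda\backslash\mathcal P|_{H^0}$. By Carri\`ere's theorem \cite{Ca}, the leaf closures of such a foliation are tori. So this closure is a torus of dimension $s+1$.

Its fundamental group $\Z^{s+1}$ is the fibre product of $\Lambda\to H^0$ with the universal covering $\widetilde{H^0}\to H^0$. It maps onto the preimage $L$ of $\rho(\Lambda)$ in $\widetilde{H^0}$, which is dense. Hence $\widetilde{H^0}$ is abelian, and we identify it with $\h\cong\R^s$. A dense subgroup of $\R^s$ has rank at least $s+1$, so $\Z^{s+1}\to L$ is bijective. In particular $\rho$ is injective, and we identify $\Gamma$ with its image.

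The kernel of $L_\R\to\h$ is a line $\ell$. Since $L$ is dense, $\ell$ lies in no proper rational subspace. So an endomorphism of $L_\Q$ which kills $\ell$ is zero. Each $\gamma\in\Gamma$ acts through $\operatorname{Ad}$ as an automorphism $u_\gamma$ of $L$ preserving $\ell$. Let $\K\subset\operatorname{End}(L_\Q)$ be the $\Q$-algebra generated by the $u_\gamma$. The eigenvalue on $\ell$ is an injective homomorphism $\sigma_0:\K\to\R$. Thus $\K$ is a number field of degree at most $s+1$, and the $u_\gamma$ are units. In particular, $\Gamma$ acts on $\h$ through a commutative group.

\emph{Step 2: the group $H^0$.}
The Zariski closure $Q$ of $\Gamma$ in $G$ also preserves $\h$ and acts on it through a commutative group. By Chevalley's theorem, $G/Q$ is an orbit in the projective space of a real representation of $G$. This orbit is compact because $Q\supset H$.

An Iwasawa subgroup $AN$ has a fixed point on this orbit. Indeed, a one-parameter group with real eigenvalues has a fixed point in every non-empty closed invariant subset of a real projective space, namely the limit of any orbit. Apply this successively along a chain of subalgebras of $\mathfrak a+\mathfrak n$, each an ideal of codimension one in the next. So we may choose $AN\subset Q$. Then $\mathfrak a$ normalizes $\h$, and $\mathfrak n=[\mathfrak a+\mathfrak n,\mathfrak a+\mathfrak n]$ centralizes $\h$.

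Write $\g=\bigoplus\g_i$ as a sum of simple ideals. The centralizer of $\mathfrak n$ in $\g_i$ is the root space of the highest restricted root $\beta_i$. It is one-dimensional because $\g_i$ is Hermitian \cite{Mo}. Since $\h$ is $\mathfrak a$-invariant, after renumbering we have $\h=\g_{\beta_1}\oplus\dots\oplus\g_{\beta_s}$.

Let $R$ be the normalizer of $\h$ in $G$. Then $H/H^0$ is a discrete cocompact subgroup of $R/H^0$, so $R/H^0$ is unimodular. For $i\le s$, the coroot $\beta_i^\vee$ defines a grading $\g_i=\bigoplus_{j=-2}^2\g_i(j)$ with $\g_i(2)=\g_{\beta_i}$. The Lie algebra of $R$ meets $\g_i$ in $\bigoplus_{j\ge0}\g_i(j)$. So the trace of $\operatorname{ad}\beta_i^\vee$ on the Lie algebra of $R/H^0$ is $\dim\g_i(1)$, and this must be zero. Then $\g_i(\pm2)$ and $\beta_i^\vee$ span an ideal, and so $\g_i=\mathfrak{sl}_2(\R)$.

We conclude that $D=\HH^s\times D'$ and $R=(\R^s\rtimes\R_{>0}^s)\times G'$, where $G'=\operatorname{Aut}(D')^0$. Moreover $H^0=\R^s$, $\Lambda=L$, and $\Gamma/\Lambda$ is a cocompact lattice in $\R_{>0}^s\times G'$.

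\emph{Step 3: the affine action.}
The field $\K$ acts diagonally on $\h=\R^s$. This gives embeddings $\sigma_1,\dots,\sigma_s:\K\to\R$ with $\sigma_i(u_\gamma)>0$. By cocompactness, the functions $\gamma\mapsto\log\sigma_i(u_\gamma)$, $1\le i\le s$, are linearly independent. Also $\prod_{i=0}^s\sigma_i(u_\gamma)=\det u_\gamma=\pm1$. Hence $\sigma_0,\dots,\sigma_s$ are distinct. So $\K$ is totally real of degree $s+1$, and $L_\Q$ has dimension one over $\K$.

Choose a generator of $L_\Q$ with positive coordinates in $\R^s$, and rescale the $z_i$. Then $\Lambda$ becomes a lattice in $\K$, translating $z_i$ through $\sigma_i$. By Dirichlet's theorem the image of $\Gamma$ in $\R_{>0}^s$ is discrete. Being cocompact, it has finite index in the unit group.

By this discreteness, $(\Gamma/\Lambda)\cap G'$ is a cocompact lattice in $G'$. It has finite index in its normalizer in $G'$, by the Borel density theorem, and this normalizer contains the projection of $\Gamma$. Therefore some $\gamma_0\in\Gamma$ acts trivially on $D'$ and has $u_{\gamma_0}\ne1$. Translate the coordinates so that $\gamma_0$ fixes $0\in\R^s$. If $\gamma\in\Gamma$ has translation part $t_\gamma\in\R^s$, then $\gamma_0\gamma\gamma_0^{-1}\gamma^{-1}$ is the translation by $(u_{\gamma_0}-1)t_\gamma$, and it belongs to $\Lambda$. Hence $t_\gamma\in\K$.

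So the formulas in (1) define an action of $\Gamma$ on $\R\times D$. It is proper, because $\Gamma/\Lambda$ acts properly on $\R_{>0}^s\times D'$ and $\Lambda$ is a lattice in the fibres $\R^{s+1}$.

\emph{Step 4: the diffeomorphism.}
A partition of unity gives a smooth function $x:\widetilde M\to\R$ such that $(x,h)$ is equivariant. Since $\Gamma$ acts cocompactly on the source and properly on the target, $(x,h)$ is a proper map. We average along the flow $\phi_t$ of $v$, a device familiar from Ghys's work on Anosov flows:
\[
x_T(p)=\frac1T\int_0^Tx(\phi_tp)\,dt,\qquad v(x_T)(p)=\frac{x(\phi_Tp)-x(p)}T .
\]
The map $(x_T,h)$ is again equivariant and proper.

Suppose that $x(\phi_{T_j}p_j)=x(p_j)$ with $T_j\to\infty$. Using $\Gamma$, we may assume that the $p_j$ stay in a compact set. Then so do the $\phi_{T_j}p_j$, by properness of $(x,h)$. This contradicts Lemma \ref{bundle}. So $v(x_T)$ vanishes nowhere for large $T$, and we put $x_0=x_T$. The map $(x_0,h)$ is a proper local diffeomorphism onto a simply connected manifold, hence a diffeomorphism. Finally, $v(x_0)$ has constant sign and $\gamma$ multiplies it by $\sigma_0(u_\gamma)$. So $\sigma_0(u_\gamma)>0$.
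\end{proof}

\subsection{The uniformization theorem}\label{unif}
Suppose that $\Delta=\rho(\Gamma)$ is discrete. It is then a cocompact lattice. By Selberg's lemma it has a torsion-free normal subgroup $\Delta'$ of finite index. The corresponding finite Galois covering $M'$ of $M$ is a bundle with circle fibres
\begin{equation}\label{cover}
\pi:M'\longrightarrow X=\Delta'\backslash D
\end{equation}
over a projective manifold.

\begin{proof}[Proof of Theorem \ref{main}]
If $\rho(\Gamma)$ is discrete, apply Theorem \ref{circle} to \eqref{cover}. The resulting family is invariant under the covering group, so it descends to $M$. This gives case (1).

Otherwise apply Proposition \ref{flow}. Suppose that $m=\dim_\C D'>0$, so that $n=s+m$. Let $\omega'$ be an invariant K\"ahler form on $D'$, and write $z_i=x_i+\ii y_i$. The forms
\[
\vartheta=dx_0\wedge\dots\wedge dx_s,\qquad \alpha=d\log y_1\wedge\dots\wedge d\log y_s,\qquad\omega'
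\]
are closed and $\Gamma$-invariant, and $\vartheta\wedge\alpha\wedge\omega'^m$ is a volume form on $M$. Hence $[\alpha][\omega']^j\ne0$ for all $j\le m$.

Let $j\ge0$ be maximal with $s+2j\le n$. Since $s+2m>n$, we have $j<m$. The classes $[\alpha][\omega']^j$ and $[\omega']$ have degree at most $n$, while their product is non-zero of degree greater than $n$. This contradicts Lemmas \ref{bundle} and \ref{cup}.

So $D'$ is a point. Then $\Gamma$ is a group as in \S\ref{cusp}, and $(x_0,h)$ identifies $\widetilde M$ equivariantly with $N$. This is case (2). The two cases exclude each other, because the monodromy of a cusp section is not discrete.
\end{proof}

\begin{remark}\label{three}
Let $C$ be a compact Riemann surface of genus $g\ge2$. By \cite{Gi}, $C\times S^1$ carries a contact structure transverse to the circles. Lifting the complex structure of $C$ to it, we get a strongly pseudo-convex CR structure with a uniformizing variation of Hodge structure whose monodromy is discrete. Since $b_1=2g+1$ is odd, $C\times S^1$ has no Sasakian structure. Thus Theorems \ref{main} and \ref{circle} fail for $n=1$.
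\end{remark}

\section{Chern classes and uniformizations}
\subsection{A criterion for homogeneity}
\begin{prop}\label{crit}
Let $M$ be a compact Sasakian manifold with a compatible uniformizing variation of Hodge structure $(G,\rho,h)$.
\begin{enumerate}
\item $\rho(\Gamma)$ is discrete.
\item If $h^*\omega_a$ is exact on $M$, then some $A^1_B$-deformation of $M$ has universal covering almost isomorphic to $S_a(D)$.
\item Conversely, if the conclusion of {\rm(2)} holds, then $h^*\omega_{a'}$ is exact on $M$ for some permutation $a'$ of $a$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Otherwise Proposition \ref{flow} applies. The form $dx_1/y_1$ is $\Gamma$-invariant and its differential is a multiple of $\omega_1$. So $h^*\omega^n=d\beta$ for a basic form $\beta$ on $M$. Then
\[
\int_M\eta\wedge h^*\omega^n=\int_Md\eta\wedge\beta=0,
\]
because $i_\xi(d\eta\wedge\beta)=0$. But $\eta\wedge h^*\omega^n$ is a volume form.

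(2) Write $h^*\omega_a=d\beta$. Averaging over the closure of the Reeb flow in the isometry group, we may assume that $\beta$ is $\xi$-invariant. Then $\beta(\xi)$ is a constant $c$, and $\tau=\beta-c\eta$ is basic. Integrating $h^*\omega_a=c\,d\eta+d\tau$ against $\eta\wedge(d\eta)^{n-1}$ gives $c>0$. So $\eta+\tau/c=\beta/c$ defines an $A^1_B$-deformation, and Lemmas \ref{bundle} and \ref{model} apply to its rescaling $\beta$.

(3) An almost isomorphism induces a biholomorphism $\phi:D\to D$ between the spaces of Reeb orbits. The differential of the deformed contact form is a positive multiple of $h^*\phi^*\omega_a$. Finally, $\phi^*\omega_a=\omega_{a'}$ for a permutation $a'$ of $a$.
\end{proof}

\subsection{Classes of type $(1,1)$}
Let $X$ be a compact quotient of $D$ by a torsion-free lattice in $G$. Denote by $I(X)\subset H^{1,1}(X,\R)$ the span of the $[\omega_i]$. The coefficient of $[\omega_i]$ in a class $\alpha\in I(X)$ is a positive multiple of
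\begin{equation}\label{coef}
\int_X\alpha\wedge\omega_i^{n_i-1}\wedge\prod_{j\ne i}\omega_j^{n_j}.
\end{equation}
So the coefficients are positive for a K\"ahler class, and non-negative for the class of an effective divisor.

\begin{lemma}\label{vanish}
If $D$ satisfies condition {\rm(b)} of Theorem \ref{sharp}, then $H^{1,1}(X,\R)=I(X)$.
\end{lemma}
\begin{proof}
By Matsushima's formula \cite[Chapter VII]{BW}, $H^{1,1}(X)$ is a sum of the $(\g,K)$-cohomology groups of bidegree $(1,1)$ of the irreducible representations $\Pi=\bigotimes\Pi_i$ occurring in $L^2$ of the quotient of $G$. The trivial representation occurs once and contributes $I(X)\otimes\C$. We show that no other $\Pi$ contributes.

Consider one simple factor, with compact Cartan subalgebra $\mathfrak t$ and holomorphic tangent space $\mathfrak p^+$. For $x\in\ii\,\mathfrak t$, let $R^+$ and $R^-$ be the numbers of roots of $\mathfrak p^+$ which are positive and negative on $x$, respectively. By \cite[Theorem 4.1 and Proposition 6.19]{VZ}, a non-trivial irreducible unitary representation with non-zero cohomology is attached to some $x\ne0$, and its cohomology lies in the bidegrees $(R^++j,R^-+j)$ with $j\ge0$. We claim that $\max(R^+,R^-)\ge2$ if the factor is neither a ball nor a Lie ball. Put $R=R^++R^-$, which is positive.
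\begin{itemize}
\item Type $\mathrm I_{p,q}$ with $p\ge q\ge2$ and $p\ge3$. The roots take the values $a_i-b_j$, where $i\le p$ and $j\le q$. If all $b_j$ are equal, then $R^\pm$ are multiples of $q$. Otherwise each $i$ gives a non-zero value, so $R\ge p\ge3$.
\item Type $\mathrm{II}_g$ with $g\ge5$. The values are $a_i+a_j$ with $i<j$. The complete graph on $g$ vertices with two edges removed is connected and contains a triangle. So $R\le2$ would force all $a_i=0$.
\item Type $\mathrm{III}_g$ with $g\ge3$. The values are $a_i+a_j$ with $i\le j$. Say $a_1\ne0$. For each $j\ge2$, one of $2a_j$ and $a_1+a_j$ is non-zero. So $R\ge g\ge3$.
\item The exceptional types. The Weyl group of $K$ permutes transitively the $16$, respectively $27$, roots of $\mathfrak p^+$, and these contain a basis of $\mathfrak t_\C^*$, which has $6$, respectively $7$, elements. Every translate of this basis contains a root which is non-zero on $x$. Averaging over the Weyl group gives $R\ge16/6$, respectively $R\ge27/7$. So $R\ge3$.
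\end{itemize}
This proves the claim, since the remaining irreducible domains are balls or Lie balls.

Suppose that $\Pi$ contributes to $H^{1,1}$. By the K\"unneth formula, each $\Pi_i$ has cohomology in a bidegree $(p_i,q_i)$ with $\sum p_i=\sum q_i=1$. If $D_i$ is not a disc, then $\Pi_i$ is trivial by the claim, and so $p_i=q_i$. By (b) there is at most one disc factor, and it must then satisfy $p_i=q_i$ too. For the disc, a non-trivial representation has $R^+-R^-=\pm1$. Hence $\Pi$ is trivial.
\end{proof}

\begin{lemma}\label{divisor}
If $D$ does not satisfy {\rm(b)}, then some compact quotient $X$ has an ample line bundle $\mathcal L$ with $c_1(\mathcal L)\notin I(X)$.
\end{lemma}
\begin{proof}
Write $D=D_0\times D'$, where $D_0$ is $\mathbb B^m$ or $\mathbb L^m$ with $m\ge2$. Realize $D_0$ in projective space by means of the form
\[
\sum_{j=1}^m|z_j|^2-\sqrt2\,|z_{m+1}|^2,\qquad\text{respectively}\qquad\sum_{j=1}^mz_j^2-\sqrt2\,(z_{m+1}^2+z_{m+2}^2),
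\]
defined over $\Z[\sqrt2,\ii]$, respectively $\Z[\sqrt2]$. The Galois conjugate form is definite. So a neat principal congruence subgroup of the isometry group, intersected with the identity component, has a smooth compact quotient $X_0$.

The reflection $z_1\mapsto-z_1$ normalizes this subgroup and induces a holomorphic involution of $X_0$. The component $C$ of its fixed locus which is covered by $D_0\cap\{z_1=0\}$ is a smooth compact divisor.

Let $\lambda$ be the invariant Chern form of the tautological line bundle on $D_0$. It is a K\"ahler form. We have $c_1(K_{X_0})=\nu[\lambda]$ and $c_1(K_C)=(\nu-1)[\lambda]|_C$, where $\nu=m+1$ for the ball and $\nu=m$ for the Lie ball. By adjunction, $[C]|_C=-[\lambda]|_C$. If $[C]$ belonged to $I(X_0)$, it would be represented by a semi-positive form, by \eqref{coef}. This is impossible since $\dim C\ge1$.

Take any smooth compact quotient $X'$ of $D'$ by a lattice in $\operatorname{Aut}(D')^0$; one exists by \cite{Bor}. Put $X=X_0\times X'$. Then $\mathcal L=K_X^{l}\otimes\mathcal O(C\times X')$ has the required properties for large $l$.
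\end{proof}

\subsection{Uniformizations by homogeneous Sasakian structures}
\begin{proof}[Proof of Theorem \ref{sharp}]
Assume (b), and let $M$ be as in (a). By Proposition \ref{crit}(1) we have the covering \eqref{cover}. The basic form $d\eta$ descends to a K\"ahler form on $X$. By Lemma \ref{vanish} and \eqref{coef}, its class is $[\omega_a]$ for some $a\in\R_{>0}^k$. So $h^*\omega_a$ is exact on $M'$, and hence on $M$. Proposition \ref{crit}(2) now gives (a), because a rescaling of $S_a(D)$ is isomorphic to $S_{ca}(D)$ for some $c>0$.

Assume that (b) fails, and take $(X,\mathcal L)$ as in Lemma \ref{divisor}. Let $M$ be the unit circle bundle of $\mathcal L^{-1}$ for a metric of negative curvature. It is Sasakian, and the projection to $X$ lifts to a compatible uniformizing variation of Hodge structure. By the Gysin sequence, the kernel of $H^2(X,\R)\to H^2(M,\R)$ is $\R\,c_1(\mathcal L)$. It contains no $[\omega_a]$. By Proposition \ref{crit}(3), (a) fails.
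\end{proof}

\begin{remark}\label{weights}
If $D$ is reducible, the weights are needed. Take a product quotient $X_1\times X_2$ and $\mathcal L=K_{X_1}\boxtimes K_{X_2}^2$ in the construction above. Then $h^*\omega$ is not exact on $M$, so no $A^1_B$-deformation of $M$ is modelled on $\widetilde{S^1}(\bigwedge^nT^{1,0}_D)$.
\end{remark}

\begin{proof}[Proof of Corollary \ref{cor}]
A domain of dimension $n\ge2$ satisfying (b) is not a polydisc. So in both parts we are in case (1) of Theorem \ref{main}, and after an $h$-deformation we may assume that $M$ is Sasakian and compatible with $h$. Part (1) then follows from Theorem \ref{sharp}. For every $h$-deformation, $dh$ identifies $T^{1,0}_M$ with $h^*T^{1,0}_D$. Hence $c_1(T^{1,0}_M)=-[h^*\omega]$ in $H^2(M,\R)$. Part (2) follows from Proposition \ref{crit} with $a=(1,\dots,1)$.
\end{proof}

\begin{thebibliography}{HMY}
\bibitem[BK]{BK} O. Baues and Y. Kamishima, \emph{Locally homogeneous aspherical Sasaki manifolds}, arXiv:1906.05049.
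\bibitem[Be]{Be} F. A. Belgun, \emph{Normal CR structures on compact 3-manifolds}, Math. Z. 238 (2001); \emph{Normal CR structures on $S^3$}, Math. Z. 244 (2003).
\bibitem[Bor]{Bor} A. Borel, \emph{Compact Clifford--Klein forms of symmetric spaces}, Topology 2 (1963).
\bibitem[BW]{BW} A. Borel and N. Wallach, \emph{Continuous cohomology, discrete subgroups, and representations of reductive groups}, 2nd ed., Amer. Math. Soc., 2000.
\bibitem[BdM]{Bo} L. Boutet de Monvel, \emph{Int\'egration des \'equations de Cauchy--Riemann induites formelles}, S\'eminaire Goulaouic--Lions--Schwartz 1974--1975, Exp. 9.
\bibitem[Ca]{Ca} Y. Carri\`ere, \emph{Flots riemanniens}, Ast\'erisque 116 (1984).
\bibitem[CT]{CT} B. Claudon and F. Touzet, \emph{Structure of K\"ahler foliations with negative transverse Ricci curvature}, arXiv:2301.06473.
\bibitem[DH]{DH} A. Durfee and R. Hain, \emph{Mixed Hodge structures on the homotopy of links}, Math. Ann. 280 (1988).
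\bibitem[Ep]{Ep} D. B. A. Epstein, \emph{Transversely hyperbolic 1-dimensional foliations}, Ast\'erisque 116 (1984).
\bibitem[Gi]{Gi} E. Giroux, \emph{Structures de contact sur les vari\'et\'es fibr\'ees en cercles au-dessus d'une surface}, Comment. Math. Helv. 76 (2001).
\bibitem[Gr]{Gr} H. Grauert, \emph{\"Uber Modifikationen und exzeptionelle analytische Mengen}, Math. Ann. 146 (1962).
\bibitem[HMY]{HMY} S. Hamano, F. Maitani and H. Yamaguchi, \emph{Variation formulas for principal functions, II: Applications to variation for harmonic spans}, Nagoya Math. J. 204 (2011), 19--56.
\bibitem[HL]{HL} F. R. Harvey and H. B. Lawson, \emph{On boundaries of complex analytic varieties, I}, Ann. of Math. 102 (1975).
\bibitem[Ka1]{Ka1} H. Kasuya, \emph{Cohomologies of Sasakian groups and Sasakian solvmanifolds}, Ann. Mat. Pura Appl. 195 (2016).
\bibitem[Ka2]{Ka2} H. Kasuya, \emph{Hitchin sections on 3-dimensional Sasakian manifolds}, arXiv:2609.06919.
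\bibitem[KM]{KM} H. Kasuya and N. Miyatake, \emph{Uniformizations of compact Sasakian manifolds}, arXiv:2211.16713.
\bibitem[MP]{MP} J. Merker and E. Porten, \emph{The Hartogs extension theorem on $(n-1)$-complete complex spaces}, J. Reine Angew. Math. 637 (2009); arXiv:0704.3216.
\bibitem[MR]{MR} J. J. Millson and M. S. Raghunathan, \emph{Geometric construction of cohomology for arithmetic groups I}, Proc. Indian Acad. Sci. Math. Sci. 90 (1981).
\bibitem[Mo]{Mo} C. C. Moore, \emph{Compactifications of symmetric spaces II: The Cartan domains}, Amer. J. Math. 86 (1964).
\bibitem[Oh]{Oh} T. Ohsawa, \emph{Global realization of strongly pseudoconvex CR manifolds}, Publ. Res. Inst. Math. Sci. 20 (1984).
\bibitem[PP]{PP} P. Popescu-Pampu, \emph{On the cohomology rings of holomorphically fillable manifolds}, arXiv:0712.3484.
\bibitem[Si]{Si} C. T. Simpson, \emph{Constructing variations of Hodge structure using Yang--Mills theory and applications to uniformization}, J. Amer. Math. Soc. 1 (1988).
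\bibitem[Siu]{Siu} Y.-T. Siu, \emph{Every Stein subvariety admits a Stein neighborhood}, Invent. Math. 38 (1976).
\bibitem[VZ]{VZ} D. A. Vogan and G. J. Zuckerman, \emph{Unitary representations with non-zero cohomology}, Compositio Math. 53 (1984).
\end{thebibliography}
\end{document}
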